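\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ea}{E_{\mathrm{a}}}
\newcommand{\EPN}{E_{\mathrm{PN}}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle_\e}
\newcommand{\nX}[1]{\|#1\|_{X_\e}}
\newcommand{\js}{\langle s\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exam}{Example}

\begin{document}
\allowdisplaybreaks
\begin{frontmatter}

\title{A short proof of convergence from the atomistic model to the Peierls--Nabarro model for a bilayer dislocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Ming and Xiang stated that an edge dislocation between two weakly coupled atomic chains lies within $O(\e^2)$ of its Peierls--Nabarro approximation. We give a short proof, based on one quadratic form that separates the mean displacement of the layers from their disregistry. For layers with opposite displacements, the class in which the original argument operates, we obtain the stated theorem with phonon stability in place of its stability gap assumption. Without this constraint we show that the stated bound is false, and that it becomes true once an explicit first-order corrector is added to both layers. The disregistry converges at second order in both cases.
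\end{abstract}

\end{frontmatter}

\section{Introduction}

Crystals deform plastically through the motion of dislocations. Linear elasticity describes such a defect well except in its core. The model of Peierls \cite{Peierls} and Nabarro \cite{Nabarro} (PN) resolves the core by joining two elastic bodies through a periodic energy of their relative slip. Vitek \cite{Vitek} proposed to compute this energy, the $\gamma$-surface, from the interatomic forces. Models of this kind are used for dislocations between graphene layers \cite{Dai}, where the coupling is weak and the ratio $\e$ of the lattice constant to the core width is small.

Fino, Ibrahim and Monneau \cite{Fino} derived a PN model from a Frenkel--Kontorova model with a given periodic potential. Luo, Ming and Xiang \cite{LMX} started instead from two chains with pair interactions of infinite range. Their main theorem asserts that the atomistic energy has a local minimizer within $O(\e^2)$ of the PN solution. Their proof adapts the consistency and stability method of E and Ming \cite{EMing}. It establishes coercivity for the PN model, compares the Hessians of both models with and without the dislocation, and ends with a contraction argument that uses inverse inequalities. Yang, Luo and Xiang \cite{YLX} extended this scheme to complex lattices. We know of no other proof.

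In this paper we give a shorter proof, which also shows that the statement needs a qualification. The fixed point in \cite{LMX} is sought among displacements of the two layers with $u^+=-u^-$. This constraint is part of the model in \cite{YLX}, but it is absent from the theorem in \cite{LMX}.\footnote{All references to \cite{LMX} are to the arXiv text of June 2017.} With the constraint, we prove the theorem as stated. \emph{Without it, the stated bound is false}: the error is exactly of order $\e$. In that case we prove the other assertions of the theorem, and we prove the $O(\e^2)$ bound, in the same norm, after adding an explicit corrector that does not change the disregistry. A similar pattern appears in recent work of Lan, Hott, Calder and Watson \cite{Lan} on periodic moir\'e chains. They prove first-order convergence of the displacement and report numerical evidence of second order for the relative displacement.

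Our argument uses a single quadratic form $H$, which keeps the exact harmonic energy of each chain and replaces the interlayer bonds by the $\gamma$-surface. This form does not couple the mean displacement to the disregistry. We show that $H$ is coercive, that it approximates the atomistic Hessian on a ball of fixed radius, and that the residual force is $-\e H(z,\cdot)+O(\e^2)$, where $z$ is the corrector. The energy is therefore convex on that ball, and the error estimate follows by testing the equation for its minimizer. No stability gap, continuum coercivity constant or fixed point iteration is needed.

The individual tools are known, and the division into consistency and stability is that of \cite{EMing,LMX}. We solve the PN model by completing a square, as in Bogomol'nyi \cite{Bog} and Modica and Mortola \cite{MM}, and treat its second variation by Jacobi's classical factorization. The weak limit argument for $H$ is a version, for quadratic forms, of the method of Bates, Chen and Chmaj \cite{BCC}. The energy of the infinite system is defined by continuous extension, as in \cite{HO,EOS}. Reflection symmetry about the core is already used in \cite{LMX}. No result of these papers is assumed below.

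Section 2 describes the models and states the results, and Section 3 collects elementary estimates. Section 4 solves the PN model. Consistency and stability are proved in Sections 5 and 6 and combined in Section 7. The appendix compares our stability assumption and summation conventions with those of \cite{LMX}.

\section{Models and main results}

We work in the rescaled variables of \cite[Sec.~2.3]{LMX}. The pair potential is $V$ within a layer and $\e^2U$ between the layers, where $V$ and $U$ do not depend on $\e$. For $s\in\Z$ and a pair $f=(f^+,f^-)$ we write
\[
U_s(t)=U(s-\tfrac12+t),\qquad f^\perp=f^+-f^-,\qquad f^\parallel=\tfrac12(f^++f^-).
\]

\subsection{Atomistic model}

The $i$th atoms of the upper and lower chains sit at $i-\frac12+u_i^+$ and $i+u_i^-$. The energy is
\begin{align}
\Ea[u]=\e\sum_{i\in\Z}\Big\{&\frac1{2\e^2}\sum_{s\ne0}\sum_\pm\big[V(s+u^\pm_{i+s}-u^\pm_i)-V(s)\big]\nonumber\\
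&+\sum_{s\in\Z}\big[U_s(u^+_{i+s}-u^-_i)-U_s(0)\big]\Big\}.\label{eq:Ea}
\end{align}
A dislocation centered at the origin is an element of
\[
S_\e=\Big\{u:\ \lim_{i\to-\infty}u_i^\perp=0,\ \lim_{i\to+\infty}u_i^\perp=1,\ u_0^\pm=\pm\tfrac14\Big\}.
\]
The Euler--Lagrange equation is
\begin{equation}\label{eq:ELa}
\ip{\delta\Ea[u]}{f}=0\quad\text{for all finitely supported }f,
\end{equation}
where the first variation is the absolutely convergent series \eqref{eq:first} below. In the \emph{antisymmetric problem} we require $u^+=-u^-$ and $f^+=-f^-$. In the \emph{free problem} there is no such constraint. In neither problem is $f_0$ required to vanish.

\subsection{Peierls--Nabarro (PN) model}

The elastic constant and the $\gamma$-surface are
\[
\alpha=\sum_{s\ge1}s^2V''(s),\qquad \gamma(t)=\sum_{s\in\Z}[U_s(t)-U_s(0)].
\]
Let $S_0$ be the set of pairs $u\in H^1_{\mathrm{loc}}(\R)$ with $u^\perp(-\infty)=0$, $u^\perp(+\infty)=1$ and $u^\pm(0)=\pm\frac14$. The PN energy and its Euler--Lagrange equation are
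\begin{gather}
\EPN[u]=\int_\R\Big\{\frac\alpha2|(u^+)'|^2+\frac\alpha2|(u^-)'|^2+\gamma(u^\perp)\Big\}\D x,\nonumber\\
\alpha(u^\pm)''=\pm\gamma'(u^\perp).\label{eq:ELPN}
\end{gather}

\subsection{Main results}

{\bf Assumptions}
\begin{enumerate}
\item[A1] (weak coupling) $\e>0$ is sufficiently small.
\item[A2] (symmetry) $V$ and $U$ are even.
\item[A3] (regularity) $V\in C^4(\R\setminus\{0\})$ and $U\in C^4(\R)$.
\item[A4] (decay) $V$ and $U$ vanish at infinity. For some $\theta>0$ and all large $|x|$, we have $|V^{(4)}(x)|\le|x|^{-8-\theta}$ and $|U^{(4)}(x)|\le|x|^{-6-\theta}$.
\item[A5] (elastic constant) $\alpha>0$.
\item[A6] ($\gamma$-surface) The set of minimizers of $\gamma$ is $\Z$, and $\gamma''(0)>0$.
\item[A7$'$] (phonon stability of one chain)
\[
\lambda:=\inf\Big\{\sum_{s\ge1}V''(s)\sum_i(h_{i+s}-h_i)^2:\ \sum_i(h_{i+1}-h_i)^2=1\Big\}>0.
\]
\end{enumerate}
Assumptions A1--A6 are those of \cite{LMX}, where vanishing at infinity is implicit in Lemma 1. The stability gap assumption A7 of \cite{LMX} implies A7$'$, as we check in the appendix. We assume A1--A6 throughout.

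\begin{exam}[nearest neighbor interaction]\label{ex:nn}
Let $V$ be smooth and even, with $V''(1)=2\pi^2$ and $V(x)=0$ for $|x|\ge\frac32$. Let $U(x)=\chi(x)\cos^2\pi x$, where $\chi\in C_c^\infty$ is even and its integer translates sum to one. Then $\gamma(t)=\sin^2\pi t$ and $\lambda=\alpha=2\pi^2$, so all the assumptions hold. This is a case of \cite[Example 1]{LMX}.
\end{exam}

{\bf Notations}
Constants $c,C>0$, and those implied by $O(\cdot)$, are independent of $\e$ and $s$. A function $h$ on $\R$ is identified with the sequence $h_i=h(\e i)$. We set $\js=1+|s|$ and
\[
D_sh_i=\frac{h_{i+s}-h_i}{\e},\quad D=D_1,\quad A_sh_i=\frac{h_{i+s}+h_i}2,\quad B_sf_i=f^+_{i+s}-f^-_i,
\]
so that
\begin{equation}\label{eq:B}
B_sf=f^\perp+\e D_sf^+=A_sf^\perp+\e D_sf^\parallel.
\end{equation}
The spaces $L^q_\e$ give each site the mass $\e$. The inner product and norm of $L^2_\e$ are $\ip{\cdot}{\cdot}$ and $\|\cdot\|_\e$. As in \cite{LMX}, $X_\e$ is the Hilbert space of pairs with $f_0^\pm=0$ and
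\[
\nX f^2=\|Df^+\|_\e^2+\|Df^-\|_\e^2+\|f^\perp\|_\e^2<\infty.
\]
We put $Y_\e=\{f\in X_\e:f^\parallel=0\}$ in the antisymmetric problem and $Y_\e=X_\e$ in the free problem.

\medskip
{\bf Main results}

\begin{thm}[Existence for PN model]\label{thm:PN}
Equation \eqref{eq:ELPN} has exactly one solution $v\in S_0$ of finite energy, and $v$ minimizes $\EPN$ on $S_0$. It has the form $v=(\frac12\phi,-\frac12\phi)$, where $\phi\in C^5$, $\phi'>0$ and $\phi(-x)=1-\phi(x)$.
\end{thm}

Define the corrector $z=(p,p)$ by
\begin{equation}\label{eq:p}
-2\alpha p'=\frac\beta\alpha\gamma(\phi)+g(\phi)-g(0),\qquad p(0)=0,
\end{equation}
where $\beta=\sum_{s\ge1}s^3V'''(s)$ and $g(t)=\sum_{s\in\Z}sU_s'(t)$.

For general $w\in X_\e$ the series $\Ea[v+w]$ may diverge, since it contains a multiple of $\sum_iDw_i^\parallel$. For $\nX w<1$ we define it by continuous extension from finitely supported $w$ (Proposition \ref{prop:lin}). In the antisymmetric problem this is just the sum of the series \eqref{eq:Ea}; see the appendix.

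\begin{thm}[Existence for atomistic model; Convergence]\label{thm:main}
Assume A1--A6 and A7$'$. There are $\e_0,r,C>0$ such that, for $0<\e<\e_0$, each of the two problems \eqref{eq:ELa} has exactly one solution $v^\e\in v+Y_\e$ with $\nX{v^\e-v}\le r$. This solution lies in $S_\e$ and is the unique minimizer of $\Ea$ in that ball of $v+Y_\e$.
\begin{enumerate}
\item[(a)] In the antisymmetric problem, $\nX{v^\e-v}\le C\e^2$.
\item[(b)] In the free problem, $\nX{v^\e-v-\e z}\le C\e^2$, and
\begin{equation}\label{eq:sharp}
\lim_{\e\to0}\e^{-1}\nX{v^\e-v}=\sqrt2\,\|p'\|_{L^2}>0.
\end{equation}
\end{enumerate}
In both problems, $\|v^{\e,\perp}-\phi\|_\e+\|D(v^{\e,\perp}-\phi)\|_\e\le C\e^2$.
\end{thm}

\begin{cor}[Convergence of energy]\label{cor:energy}
Let $e_0=\frac12\sum_sU(s-\frac12)$. In both problems of Theorem \ref{thm:main},
\[
|\Ea[v^\e]+\e e_0-\EPN[v]|\le C\e^2.
\]
\end{cor}

\begin{rmk}
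The bound in (a) is that of \cite[Theorem 2]{LMX}. By uniqueness and \eqref{eq:sharp}, no solution of the free problem in $S_\e$ satisfies it for small $\e$, even in Example \ref{ex:nn}. This concerns \eqref{eq:ELa} alone, so it does not depend on how the energy is summed. In \cite{LMX} the residual $\delta\Ea[v]$ is estimated only against test functions with $f^+=-f^-$, and is then asserted to have this symmetry itself. Proposition \ref{prop:force} shows that it does not.
\end{rmk}

\begin{rmk}
The constant $\e e_0$ reflects the order of summation in \eqref{eq:Ea}, which assigns each interlayer bond to its lower atom. Sharing each bond equally between its two atoms gives the energy $\Ea+\e e_0$; see the appendix. With that convention, Corollary \ref{cor:energy} is \cite[Corollary 1]{LMX}.
\end{rmk}

\section{Preliminaries}

\begin{lem}[decay of the potentials]\label{lem:decay}
For $0\le k\le4$,
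\begin{align*}
|V^{(k)}(s+t)|&\le Cs^{-4-k-\theta}&&(s\ge1,\ |t|\le s/2),\\
|U_s^{(k)}(t)|&\le C\js^{-2-k-\theta}&&(s\in\Z,\ |t|\le2+|s|/2).
\end{align*}
The function $\gamma$ is $C^4$, even and $1$-periodic. The function $g$ is $C^3$, with $g(1)=g(0)$ and $g'(0)=\frac12\gamma''(0)$.
\end{lem}
\begin{proof}
The fourfold integral of $V^{(4)}$ from $+\infty$ differs from $V$ by a polynomial that vanishes at infinity, so it equals $V$. The same holds for $U$. This gives the bounds and justifies termwise differentiation. The identities $U_s(t+1)=U_{s+1}(t)$ and $U_s(-t)=U_{1-s}(t)$ give the symmetries of $\gamma$. They also give $g(1)=g(0)-\gamma'(0)=g(0)$ and $g'(0)=\gamma''(0)-g'(0)$.
\end{proof}

Suppose that $|\e Du^\pm|\le\frac12$ and $|u^\perp|\le2$. By \eqref{eq:B}, Lemma \ref{lem:decay} then applies to every bond. For finitely supported $f,\tilde f$, termwise differentiation and A2 give
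\begin{align}
\ip{\delta\Ea[u]}f&=\frac1\e\sum_{s\ge1,\pm}\ip{V'(s+\e D_su^\pm)}{D_sf^\pm}+\sum_{s\in\Z}\ip{U_s'(B_su)}{B_sf},\label{eq:first}\\
\ip{\delta^2\Ea[u]f}{\tilde f}&=\sum_{s\ge1,\pm}\ip{V''(s+\e D_su^\pm)D_sf^\pm}{D_s\tilde f^\pm}\nonumber\\
&\qquad+\sum_{s\in\Z}\ip{U_s''(B_su)B_sf}{B_s\tilde f}.\label{eq:second}
\end{align}

\begin{lem}[finite differences]\label{lem:diff}
We have $\|D_sh\|_\e\le|s|\|Dh\|_\e$. If $h$ is finitely supported, or if $G,Dh\in L^2_\e$, then
\begin{equation}\label{eq:swap}
|\ip G{D_sh-sDh}|\le\e s^2\|DG\|_\e\|Dh\|_\e.
\end{equation}
Every $f\in X_\e$ satisfies $|\e Df^\pm|\le\e^{1/2}\nX f$ and $|f^\perp|\le\nX f$ pointwise. Finitely supported elements are dense in $Y_\e$.
\end{lem}
\begin{proof}
Write $D_sh_i=\operatorname{sgn}(s)\sum_jDh_{i+j}$, where $j$ takes $|s|$ values, all with $|j|\le|s|$. This proves the first bound. It also shows that the left side of \eqref{eq:swap} equals $\e|\sum_j\ip{D_{-j}G}{Dh}|$, which proves \eqref{eq:swap}. The bound on $Df^\pm$ is immediate. For $h=f^\perp$,
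\[
2h_j^2\le\sum_i|h_{i+1}^2-h_i^2|\le2\|Dh\|_\e\|h\|_\e\le2\nX f^2.
\]
For density, truncate $f^\perp$ and $Df^\parallel$. The new $f^\parallel$ is constant near each end, and bringing it linearly to zero over $n$ sites changes $f$ by an amount that tends to zero in $X_\e$ as $n\to\infty$.
\end{proof}

We call a function \emph{localized} if it is bounded by $Ce^{-\mu|x|}$ for some $\mu>0$. The harmonic energy of one chain is described by the form
\[
Q(\eta,h)=\sum_{s\ge1}V''(s)\ip{D_s\eta}{D_sh}.
\]
It satisfies $|Q(\eta,h)|\le C\|D\eta\|_\e\|Dh\|_\e$ and $Q(h,h)\ge\lambda\|Dh\|_\e^2$.

\begin{lem}[Taylor expansion on the lattice]\label{lem:taylor}
Let $G(x,t)$ be $C^k$ in $t$, $k\ge1$, with $|\partial_t^kG(x,t)|\le Me^{-\mu|x+t|}$. Then $G(\cdot,t)$ differs from its Taylor polynomial of degree $k-1$ at $t=0$ by $O(M|t|^k)$ in $L^q_\e$, for $q=1,2,\infty$. Moreover, if $\eta\in C^2$ and $\eta',\eta''$ are localized, then
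\begin{equation}\label{eq:Q}
|Q(\eta,h)-\alpha\ip{\eta'}{Dh}|\le C_\eta\,\e\|Dh\|_\e.
\end{equation}
\end{lem}
\begin{proof}
The $L^q_\e$ norms of $e^{-\mu|\cdot+t|}$ are bounded uniformly in $t\in\R$ and $\e\le1$. The first claim thus follows from the integral form of the remainder and Minkowski's inequality. In particular, $D_s\eta=s\eta'+O(\e s^2)$ in $L^2_\e$ and $\|D\eta'\|_\e\le C$. By \eqref{eq:swap}, $\ip{D_s\eta}{D_sh}=s^2\ip{\eta'}{Dh}+O(\e s^3)\|Dh\|_\e$. Multiply by $V''(s)$ and sum.
\end{proof}

\section{Existence and Stability of the PN Model}

\begin{proof}[Proof of Theorem \ref{thm:PN}]
1. Existence. By A6 and periodicity, $\sqrt{\gamma(t)}$ is $C^4$ on $(0,1)$ and comparable to $t(1-t)$ there. Hence the solution of
\begin{equation}\label{eq:phi}
\phi'=2\sqrt{\gamma(\phi)/\alpha},\qquad\phi(0)=\tfrac12,
\end{equation}
is global, $C^5$ and strictly increasing, and it tends exponentially to $0$ and $1$ at $-\infty$ and $+\infty$. Differentiation gives $\alpha\phi''=2\gamma'(\phi)$, so $v=(\frac12\phi,-\frac12\phi)$ solves \eqref{eq:ELPN}. It also follows that $\phi',\dots,\phi^{(4)}$ are localized. Since $\gamma(1-t)=\gamma(t)$, the function $1-\phi(-x)$ solves \eqref{eq:phi} too, and so equals $\phi(x)$.

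2. Minimality. If $u\in S_0$ has finite energy and $\psi=u^\perp$, then
\[
\EPN[u]=\int_\R\Big\{\alpha|(u^\parallel)'|^2+\Big(\frac{\sqrt\alpha}2\psi'-\sqrt{\gamma(\psi)}\Big)^2\Big\}\D x+\int_0^1\sqrt{\alpha\gamma(t)}\,\D t.
\]
The first integral vanishes for $u=v$.

3. Uniqueness. Suppose that this $u$ also solves \eqref{eq:ELPN}. Then $u^\parallel$ is affine, hence zero, and $\frac\alpha4\psi'^2-\gamma(\psi)$ is constant and integrable, hence zero. Thus $\psi'(0)=\pm\phi'(0)$, and uniqueness for $\alpha\psi''=2\gamma'(\psi)$ gives $\psi(x)=\phi(\pm x)$. The limits at infinity select $\psi=\phi$.
\end{proof}

By Lemma \ref{lem:decay}, the right side of \eqref{eq:p}, as a function of $\phi$, vanishes at $0$ and $1$ and has derivative $\frac12\gamma''(0)>0$ at $0$. Therefore
\begin{equation}\label{eq:pfacts}
p',p''\text{ are localized},\qquad\nX z\le C,\qquad p'\not\equiv0.
\end{equation}
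Only the following qualitative form of stability is needed.

\begin{prop}[positivity for the PN model]\label{prop:PN}
If $h\in H^1(\R)$, $h(0)=0$ and $\int_\R\{\frac\alpha2h'^2+\gamma''(\phi)h^2\}\D x\le0$, then $h=0$.
\end{prop}
\begin{proof}
The function $b=\phi''/\phi'$ is bounded, because $|\gamma'(t)|\le Ct(1-t)$ on $[0,1]$. It satisfies $b'+b^2=\frac2\alpha\gamma''(\phi)$. After an integration by parts, the integral equals $\frac\alpha2\int_\R(h'-bh)^2\D x$. Hence $h'=bh$, and $h(0)=0$ forces $h=0$.
\end{proof}

\section{Consistency of the PN Model}

The form announced in the introduction is
\begin{align}
H(f,\tilde f)&=Q(f^+,\tilde f^+)+Q(f^-,\tilde f^-)+\ip{\gamma''(\phi)f^\perp}{\tilde f^\perp}\nonumber\\
&=2Q(f^\parallel,\tilde f^\parallel)+\tfrac12Q(f^\perp,\tilde f^\perp)+\ip{\gamma''(\phi)f^\perp}{\tilde f^\perp}.\label{eq:H}
\end{align}
It is bounded on $X_\e$, uniformly in $\e$.

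At the PN solution we have $D_sv^\pm=\pm\frac12D_s\phi$ and $B_sv=A_s\phi$. Apply Lemma \ref{lem:taylor} to $G=\phi(x+t)$, and then to $G=U_s^{(j)}(\frac12\phi(x)+\frac12\phi(x+t))$ with $k=2$ and $M=C\js^{-3-j-\theta}$. For $1\le k\le4$ and $j=0,1$ we obtain, in each of $L^1_\e$, $L^2_\e$ and $L^\infty_\e$,
\begin{align}
D_s\phi&=\sum_{1\le m<k}\frac{\e^{m-1}s^m}{m!}\phi^{(m)}+O(\e^{k-1}|s|^k),\label{eq:exp1}\\
U_s^{(j)}(A_{\pm s}\phi)&=U_s^{(j)}(\phi)\pm\tfrac12\e s\,U_s^{(j+1)}(\phi)\phi'+O(\e^2\js^{-1-j-\theta}).\label{eq:exp2}
\end{align}
These two expansions give both the force and the energy.

\begin{prop}[consistency of the force]\label{prop:force}
For finitely supported $f\in X_\e$,
\[
|\ip{\delta\Ea[v]}f+\e H(z,f)|\le C\e^2\nX f.
\]
\end{prop}
\begin{proof}
1. Splitting. Let $\nX f=1$, and expand $V'$ about $s$ in \eqref{eq:first}. The constant term drops out because $\ip1{D_sf^\pm}=0$. The cubic remainder contributes at most $C\e^2\sum_{s\ge1}s^{-8}\|(D_s\phi)^3\|_\e\,s\le C\e^2$. By \eqref{eq:B}, $\ip{\delta\Ea[v]}f=I+\e J+O(\e^2)$, where
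\begin{align*}
I&=\frac12\sum_{s\ge1}V''(s)\ip{D_s\phi}{D_sf^\perp}+\sum_{s\in\Z}\ip{U_s'(A_s\phi)}{A_sf^\perp},\\
J&=\frac14\sum_{s\ge1}V'''(s)\ip{(D_s\phi)^2}{D_sf^\parallel}+\sum_{s\in\Z}\ip{U_s'(A_s\phi)}{D_sf^\parallel}.
\end{align*}

2. Disregistry. Shifting the index $i$ gives
\[
I=\frac12\sum_\pm\ip{-\frac1\e\sum_{s\ge1}V''(s)D_{\pm s}\phi+\sum_{s\in\Z}U_s'(A_{\pm s}\phi)}{f^\perp}.
\]
Insert \eqref{eq:exp1} with $k=4$ and \eqref{eq:exp2} with $j=1$. The terms that change sign with $\pm$ cancel, and the remainder for each $s$ is $O(\e^2\js^{-2})$. Thus
\[
I=\ip{-\tfrac\alpha2\phi''+\gamma'(\phi)}{f^\perp}+O(\e^2)=O(\e^2).
\]

3. Mean displacement. (This step is not needed when $f^\parallel=0$.) In $J$, replace $(D_s\phi)^2$ by $s^2\phi'^2$ and $U_s'(A_s\phi)$ by $U_s'(\phi)$. The differences are $O(\e s^3)$ and $O(\e\js^{-3})$ in $L^2_\e$. Then replace $D_sf^\parallel$ by $sDf^\parallel$, using \eqref{eq:swap} with $\|D(\phi'^2)\|_\e\le C$ and $\|D(U_s'(\phi))\|_\e\le C\js^{-4}$. Each replacement changes the $s$th term of $J$ by $O(\e\js^{-2})$. Hence
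\[
J=\ip{\tfrac\beta4\phi'^2+g(\phi)}{Df^\parallel}+O(\e)=-2\alpha\ip{p'}{Df^\parallel}+O(\e),
\]
by \eqref{eq:p}, \eqref{eq:phi} and $\ip1{Df^\parallel}=0$. Finally, \eqref{eq:Q} gives $J=-2Q(p,f^\parallel)+O(\e)=-H(z,f)+O(\e)$.
\end{proof}

\begin{prop}[consistency of the energy]\label{prop:energy}
The series $\Ea[v]$ converges, and $\Ea[v]=\EPN[v]-\e e_0+O(\e^2)$.
\end{prop}
\begin{proof}
The intralayer part of \eqref{eq:Ea} converges absolutely at $v$, so we may combine the terms $s$ and $-s$. By Taylor's formula and \eqref{eq:exp1}, we have in $L^1_\e$
\[
\e^{-2}\sum_\pm\big[V(s\pm\tfrac\e2D_s\phi)-V(s)\big]=\tfrac14V''(s)\big(s^2\phi'^2+\e s^3\phi'\phi''\big)+O(\e^2s^{-2}).
\]
Together with \eqref{eq:exp2} for $j=0$, this gives $\Ea[v]=\e\sum_iW(\e i)+O(\e^2)$, where
\[
W=\tfrac\alpha4\phi'^2+\gamma(\phi)+\tfrac\e4\phi'\phi''\sum_{s\ge1}s^3V''(s)+\tfrac\e2g(\phi)\phi'.
\]
By the trapezoidal rule, $\e\sum_iW(\e i)$ differs from $\int_\R W$ by at most $\e^2\|W''\|_{L^1}\le C\e^2$. Lastly, $\int_\R W=\EPN[v]+\frac\e2\int_0^1g$, and $\int_0^1g=\sum_ss[U_{s+1}(0)-U_s(0)]=-2e_0$.
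\end{proof}

\section{Stability of the Atomistic Model}

We first show that $H$ is coercive, and then that it governs the atomistic energy near $v$.

\begin{prop}[coercivity]\label{prop:coercive}
Under A7$'$, there is $c>0$ such that $H(f,f)\ge2c\nX f^2$ for all small $\e$ and all $f\in X_\e$.
\end{prop}
\begin{proof}
1. Reduction. We have $\nX f^2=2\|Df^\parallel\|_\e^2+\frac12\|Df^\perp\|_\e^2+\|f^\perp\|_\e^2$, and A7$'$ controls the term with $f^\parallel$ in \eqref{eq:H}. If the claim fails, there are therefore $\e=\e_n\to0$ and sequences $h^n$ with $h^n_0=0$, $\|Dh^n\|_\e^2+\|h^n\|_\e^2=1$ and
\begin{equation}\label{eq:contra}
\limsup_{n\to\infty}\Big\{\tfrac12Q(h^n,h^n)+\ip{\gamma''(\phi)h^n}{h^n}\Big\}\le0.
\end{equation}
Regard sequences as step functions, constant on each $[\e i,\e(i+1))$. The piecewise linear interpolant of $h^n$ has derivative $Dh^n$ and lies within $\e$ of $h^n$ in $L^2$. Along a subsequence the interpolants converge to some $h$, weakly in $H^1(\R)$ and locally uniformly. Thus $h(0)=0$, $h^n\to h$ in $L^2_{\mathrm{loc}}$, and $Dh^n\rightharpoonup h'$ in $L^2$.

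2. The limit vanishes. Let $\eta\in C_c^\infty$. Since $Q(h^n-\eta,h^n-\eta)\ge0$, \eqref{eq:Q} gives
\[
Q(h^n,h^n)\ge2Q(\eta,h^n)-Q(\eta,\eta)\longrightarrow\alpha\int_\R(2\eta'h'-\eta'^2)\,\D x.
\]
Letting $\eta\to h$ in $H^1$, we get $\liminf Q(h^n,h^n)\ge\alpha\int h'^2$. The sampled coefficient $\gamma''(\phi)$ converges uniformly, and it exceeds $\frac12\gamma''(0)$ outside a fixed bounded interval. Hence $\liminf\ip{\gamma''(\phi)h^n}{h^n}\ge\int\gamma''(\phi)h^2$. By \eqref{eq:contra} and Proposition \ref{prop:PN}, $h=0$.

3. Contradiction. Now $h^n\to0$ in $L^2$ on that interval. So the expression in braces in \eqref{eq:contra} is at least $\frac12\min\{\lambda,\gamma''(0)\}-o(1)$, which is impossible.
\end{proof}

\begin{prop}[linearization]\label{prop:lin}
For small $\e$, the map $w\mapsto\Ea[v+w]$ extends from finitely supported $w$ to a $C^1$ function on the open unit ball of $X_\e$. Formula \eqref{eq:first} remains valid there for finitely supported $f$, and Proposition \ref{prop:force} holds for all $f\in X_\e$. If $\nX w,\nX{\tilde w}\le r<1$ and $f\in X_\e$, then
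\begin{multline}\label{eq:lin}
|\ip{\delta\Ea[v+w]-\delta\Ea[v+\tilde w]}f-H(w-\tilde w,f)|\\
\le C(\e+r)\nX{w-\tilde w}\nX f,
\end{multline}
with $C$ independent of $r$.
\end{prop}
\begin{proof}
1. Finite support. Let $u=v+w$, with $w$ finitely supported and $\nX w\le r$. By Lemma \ref{lem:diff}, $|\e Du^\pm|\le C\e+\e^{1/2}r\le\frac12$ and $|u^\perp-\phi|\le r$. Hence \eqref{eq:B} and Lemma \ref{lem:decay} give
\begin{align*}
|V''(s+\e D_su^\pm)-V''(s)|&\le C(\e+r)s^{-6},\\
|U_s''(B_su)-U_s''(\phi)|&\le C(\e+r)\js^{-4},\qquad|U_s''(\phi)|\le C\js^{-4}.
\end{align*}
For a unit vector $f\in X_\e$ we have $\|D_sf^\pm\|_\e\le|s|$, $\|B_sf\|_\e\le\js$ and $\|B_sf-f^\perp\|_\e\le\e|s|$. Take finitely supported unit vectors $f,\tilde f$ in \eqref{eq:second}. Replace the coefficients by $V''(s)$ and $U_s''(\phi)$, and then replace $B_sf,B_s\tilde f$ by $f^\perp,\tilde f^\perp$. The result is $H(f,\tilde f)$, and the total error is at most $C(\e+r)\sum_s\js^{-2}$. Integration along the segment from $\tilde w$ to $w$ proves \eqref{eq:lin} for finitely supported $w,\tilde w,f$.

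2. Extension. By Step 1 and Propositions \ref{prop:force} and \ref{prop:energy}, the energy and its derivative (with values in the dual of $X_\e$) are bounded and Lipschitz on a dense convex subset of the ball. Both extend by continuity. The fundamental theorem of calculus along segments passes to the limit, so the extension is $C^1$, and the estimates persist. Convergence in $X_\e$ implies pointwise convergence, so \eqref{eq:first} persists by dominated convergence.
\end{proof}

\section{Existence of the Atomistic Solution and Convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. Convexity. By Proposition \ref{prop:coercive} and \eqref{eq:lin}, we can fix $r\in(0,1)$ so that, for all small $\e$,
\begin{equation}\label{eq:mono}
\ip{\delta\Ea[v+w]-\delta\Ea[v+\tilde w]}{w-\tilde w}\ge c\nX{w-\tilde w}^2
\end{equation}
on $\mathcal B=\{w\in Y_\e:\nX w\le r\}$. Thus $\Ea[v+\cdot]$ is continuous and strictly convex on a closed ball of a Hilbert space, and it has a unique minimizer $w\in\mathcal B$. Put $v^\e=v+w$. Then $v^\e\in S_\e$, because $w_0^\pm=0$ and $w^\perp\in L^2_\e$.

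2. The minimizer is interior. Comparison with $tw$ for $t<1$ gives $\ip{\delta\Ea[v^\e]}w\le0$. By \eqref{eq:mono} with $\tilde w=0$ and Proposition \ref{prop:force},
\[
c\nX w^2\le-\ip{\delta\Ea[v]}w\le C\e\nX w.
\]
Hence $\nX w\le C\e<r$, and $\delta\Ea[v^\e]$ vanishes on $Y_\e$. By \eqref{eq:mono}, no other point of $v+\mathcal B$ has this property. By density, no other point of $v+\mathcal B$ solves \eqref{eq:ELa}, even if only test functions with $f_0=0$ are used.

3. The equation at the center. The reflection $f^*_i=-f_{-i}$ preserves $\mathcal B$. The components of $v+w^*$ are $\pm\frac12-v^{\e,\pm}_{-i}$, and A2 gives $U_s'(1-t)=-U_{-s}'(t)$. Reindexing \eqref{eq:first} therefore yields
\[
\ip{\delta\Ea[v+w^*]}{f^*}=\ip{\delta\Ea[v+w]}f
\]
for every finitely supported $f$. By the uniqueness in Step 2, $w^*=w$. If $f$ is supported at $i=0$, then $f^*=-f$, so both sides vanish. Thus $v^\e$ solves \eqref{eq:ELa}.

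4. Error estimate. Use \eqref{eq:lin} with $\tilde w=0$ and radius $C\e$. With Proposition \ref{prop:force} and Step 2, it gives
\[
|H(w-\e z,f)|\le C\e^2\nX f\qquad\text{for all }f\in Y_\e.
\]
In the antisymmetric problem take $f=w$, and note that $H(z,w)=0$ by \eqref{eq:H}. In the free problem take $f=w-\e z$. Proposition \ref{prop:coercive} then gives the bounds in (a) and (b). The bound on the disregistry follows since $z^\perp=0$. Finally, $\nX z^2=2\|Dp\|_\e^2\to2\|p'\|_{L^2}^2>0$ by \eqref{eq:pfacts}, which proves \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:energy}]
The segment from $v$ to $v^\e$ has length $O(\e)$ in $X_\e$. Along it $\delta\Ea$ has dual norm $O(\e)$, by Proposition \ref{prop:force} and \eqref{eq:lin}. Hence $\Ea[v^\e]=\Ea[v]+O(\e^2)$, and Proposition \ref{prop:energy} completes the proof.
\end{proof}

\section*{Appendix: The stability gap assumption and the summation of the energy}

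1. \emph{A7 implies A7$'$.} Assumption A7 of \cite{LMX} is $\kappa>\Delta$. Here $\kappa$ is the infimum of $\langle\delta^2\EPN[v]f,f\rangle$ over pairs with $f(0)=0$ and $\|f'\|_{L^2}^2+\|f^\perp\|_{L^2}^2=1$, and
\[
\Delta=\lim_{\e\to0}\ \sup_{\|Df\|_\e=1}\Big\{\langle\delta^2\EPN[0]\bar f,\bar f\rangle-\ip{\delta^2\Ea[0]f}f\Big\},
\]
where $\bar f$ is the piecewise linear interpolant. Test both quantities with $f=(h,h)$. The first gives $\kappa\le\alpha$. In the second, the expression in braces equals
\[
\alpha-2Q(h,h)-\e^2\sum_sU_s''(0)\|D_sh\|_\e^2=\alpha-2Q(h,h)+O(\e^2),
\]
with $2\|Dh\|_\e^2=1$. Hence $\Delta\ge\alpha-\lambda$, and $\lambda\ge\kappa-\Delta>0$.

When $\Delta$ is evaluated in \cite[Proposition 7]{LMX}, the interlayer terms are discarded, and we read A7 in that sense. If they were kept, they would contain $\e\gamma''(0)\ip{f^\perp}{Df^\parallel}$, which is unbounded on $\|Df\|_\e=1$, and A7 would never hold. The implication above is valid under either reading.

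\medskip
2. \emph{The extension equals the series when $w^\pm\in L^2_\e$.} This covers the antisymmetric problem. Let $\nX w<1$, and let $w^n$ be $w$ truncated to $|i|\le n$, so that $w^n\to w$ in $X_\e$. Compare $\Ea[v+w^n]-\Ea[v]$ with the partial sum over $|i|\le n$ of the series for $\Ea[v+w]-\Ea[v]$. They differ only in the terms $(i,s)$ for which exactly one of $i$ and $i+s$ lies in $[-n,n]$. For each $s$ there are at most $2|s|$ such indices $i$. For fixed $\e$, each of these terms is $O(\js^{-2-\theta})$ by Lemma \ref{lem:decay}, and tends to zero as $n\to\infty$ because $w$ vanishes at infinity. The claim follows by dominated convergence.

\medskip
3. \emph{The constant $e_0$.} For $u=v+w$ with $\nX w<1$, the interlayer term $(i,s)$ in \eqref{eq:Ea} is $O(\js^{-2-\theta})$. It tends to $0$ as $i\to-\infty$ and to $U_s(1)-U_s(0)$ as $i\to+\infty$. Summing over $|i+s|\le n$ instead of $|i|\le n$ therefore changes the limit by $-\e\sum_ss[U_s(1)-U_s(0)]=2\e e_0$. The average of the two conventions is $\Ea+\e e_0$.

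\begin{thebibliography}{99}

\bibitem{Peierls} R. Peierls, The size of a dislocation, Proc. Phys. Soc. 52 (1940) 34--37.

\bibitem{Nabarro} F.R.N. Nabarro, Dislocations in a simple cubic lattice, Proc. Phys. Soc. 59 (1947) 256--272.

\bibitem{Vitek} V. Vitek, Intrinsic stacking faults in body-centred cubic crystals, Philos. Mag. 18 (1968) 773--786.

\bibitem{Dai} S. Dai, Y. Xiang, D.J. Srolovitz, Structure and energetics of interlayer dislocations in bilayer graphene, Phys. Rev. B 93 (2016) 085410.

\bibitem{Fino} A.Z. Fino, H. Ibrahim, R. Monneau, The Peierls--Nabarro model as a limit of a Frenkel--Kontorova model, J. Differential Equations 252 (2012) 258--293.

\bibitem{LMX} T. Luo, P. Ming, Y. Xiang, From atomistic model to the Peierls--Nabarro model with $\gamma$-surface for dislocations, arXiv:1706.03145 (2017). Journal version: Arch. Ration. Mech. Anal. 230 (2018).

\bibitem{EMing} W. E, P. Ming, Cauchy--Born rule and the stability of crystalline solids: static problems, Arch. Ration. Mech. Anal. 183 (2007) 241--297.

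\bibitem{YLX} Y. Yang, T. Luo, Y. Xiang, Convergence from atomistic model to Peierls--Nabarro model for dislocations in bilayer system with complex lattice, arXiv:2103.09412 (2021).

\bibitem{Lan} H. Lan, M. Hott, J. Calder, A.B. Watson, Continuum limit of a one-dimensional atomistic model for moir\'e relaxation, arXiv:2609.37943 (2026).

\bibitem{Bog} E.B. Bogomol'nyi, The stability of classical solutions, Sov. J. Nucl. Phys. 24 (1976) 449--454.

\bibitem{MM} L. Modica, S. Mortola, Un esempio di $\Gamma^-$-convergenza, Boll. Un. Mat. Ital. B (5) 14 (1977) 285--299.

\bibitem{BCC} P.W. Bates, X. Chen, A. Chmaj, Traveling waves of bistable dynamics on a lattice, SIAM J. Math. Anal. 35 (2003) 520--546.

\bibitem{HO} T. Hudson, C. Ortner, Existence and stability of a screw dislocation under anti-plane deformation, Arch. Ration. Mech. Anal. 213 (2014) 887--929.

\bibitem{EOS} V. Ehrlacher, C. Ortner, A.V. Shapeev, Analysis of boundary conditions for crystal defect atomistic simulations, Arch. Ration. Mech. Anal. 222 (2016) 1217--1268.

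\end{thebibliography}

\end{document}
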